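\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0.5ex}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Mg}{\mathcal{M}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Ro}{\mathrm{Ro}}
\newcommand{\Me}{\mathrm{Me}}
\newcommand{\Sel}{\mathbf{SL}}
\newcommand{\Rel}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
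\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[The additivity of the Rothberger and Menger properties]{The additivity of the Rothberger and Menger properties can be large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By an argument of Carlson, a union of fewer than $\add(\Nl)$ Rothberger sets of reals is Rothberger. We show that the additivity of the Rothberger property can be larger than $\add(\Nl)$, which answers a question from Tsaban's 2006 survey on additivity numbers.

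We introduce a principle $\Sel(\lambda)$, which asks for a single slalom that localizes one member of each of fewer than $\lambda$ thick sets. When $\lambda\leq\cov(\Mg)$, it implies that the Rothberger sets, the Menger sets and the strong measure zero sets are closed under unions of size ${<}\lambda$. We then show how to force $\Sel(\lambda)$ while preserving a given strongly unbounded family.

As applications, we obtain models where the three additivities equal an arbitrarily large continuum, either with $\non(\Mg)=\gfrak=\aleph_1$, or with $\cov(\Nl)=\aleph_1$ and $\pfrak=\cfrak$. In particular, the lower bound $\max\{\bfrak,\gfrak\}$ for the additivity of the Menger property can be strict as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study how many Rothberger sets, Menger sets or strong measure zero sets are needed to form a union without the same property. A related work is the analysis of the strong measure zero ideal by Cardona and Mej\'ia~\cite{CM}. We show that the known lower bounds for these numbers can be far from the true values.

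We first fix the terminology.

\begin{notation}
\
\begin{enumerate}[label=(\arabic*)]
\item The quantifiers $\forall^\infty$ and $\exists^\infty$ stand for ``for all but finitely many'' and ``for infinitely many''.
\item $\Mg$ and $\Nl$ are the meager ideal and the null ideal on $2^\omega$. For their cardinal characteristics, and for $\pfrak$, $\bfrak$, $\dfrak$, $\gfrak$ and $\cfrak$, we follow~\cite{Blass}.
\item If $s\in2^{<\omega}$, then $[s]$ is the set of reals extending $s$. If $\sigma$ is a sequence in $2^{<\omega}$, then $[\sigma]_\infty$ is the set of reals lying in infinitely many $[\sigma(n)]$.
\item Stronger conditions are smaller, and FS means finite support.
\end{enumerate}
\end{notation}

\begin{definition}
A space $X$ is \emph{Rothberger} if, for any open covers $\mathcal U_n$ $(n<\omega)$ of $X$, there are $U_n\in\mathcal U_n$ with $X=\bigcup_nU_n$. It is \emph{Menger} if, for any such covers, there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ covers $X$. A set $X\subseteq2^\omega$ has \emph{strong measure zero} if, for every $f\in\omega^\omega$, there is some $\sigma\in\prod_n2^{f(n)}$ with $X\subseteq\bigcup_n[\sigma(n)]$.

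We write $\Ro$, $\Me$ and $\SN$ for the families of subsets of $2^\omega$ with these properties. The \emph{additivity} $\add(\mathcal I)$ of such a family is the least size of a subfamily whose union is not in $\mathcal I$.
\end{definition}

The classical estimates are collected in Tsaban's survey~\cite{Tsaban}; see also~\cite{BST}.

\begin{theorem}[Carlson~\cite{Carlson}, Zdomskyy~\cite{Zdomskyy}; see~\cite{Tsaban}]
\
\begin{enumerate}[label=\rm(\alph*)]
\item $\add(\Nl)\leq\add(\SN)$ and $\add(\Nl)\leq\add(\Ro)\leq\cf(\cov(\Mg))$.
\item $\max\{\bfrak,\gfrak\}\leq\add(\Me)\leq\cf(\dfrak)$.
\end{enumerate}
\end{theorem}

The survey records the following problem.

\begin{question}[{\cite[Sec.~2]{Tsaban}}]\label{q:main}
Is $\add(\Nl)<\add(\Ro)$ consistent?
\end{question}

The same can be asked about the lower bound in~(b). We know of no earlier model where either of these two bounds is strict.

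More is known about $\SN$. Goldstern, Judah and Shelah~\cite{GJS} forced $\dfrak=\aleph_1<\add(\SN)=\cfrak=\aleph_2$, but there $\add(\Ro)=\add(\Me)=\aleph_1$ because $\dfrak$ is small. Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR} forced $\bfrak<\add(\SN)$ by a FS iteration. For $\SN$ it is enough to localize bounded families of functions. The Rothberger property involves all of $\omega^\omega$, and localizing all small subsets of $\omega^\omega$ increases $\add(\Nl)$.

A positive answer to Question~\ref{q:main} needs $\cov(\Mg)>\aleph_1$, and many of the usual ways to force this make additivities small. Judah and Shelah~\cite{JS89} obtained $\add(\SN)<\add(\Mg)$. Pawlikowski~\cite{Paw90} showed that FS iterations of non-trivial posets of precaliber $\aleph_1$, with length of uncountable cofinality, even force $\cov(\SN)=\aleph_1$. Cardona and Mej\'ia extended this to other cardinals by means of \emph{$\theta$-Rothberger sequences}~\cite[Thm.~E]{CM}.

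Our approach rests on the observation that a Rothberger set has many covers, and only one of them has to be localized. We show that, for any fewer than $\cov(\Mg)$ functions, there is a cover which is \emph{sparse} with respect to all of them. The principle $\Sel(\lambda)$ (Definition~\ref{def:SL}) says that, given fewer than $\lambda$ sets with this kind of richness, some slalom localizes a member of each.

\begin{introthm}[Theorem~\ref{thm:add}]\label{A}
If $\lambda\leq\cov(\Mg)$ and $\Sel(\lambda)$ holds, then $\add(\Ro)$, $\add(\Me)$ and $\add(\SN)$ are at least $\lambda$.
\end{introthm}

Unlike full localization, $\Sel(\lambda)$ is compatible with the existence of a Luzin set. This gives our main result, which answers Question~\ref{q:main} and its analogue for the Menger property.

\begin{introthm}[Theorem~\ref{thm:luzin}]\label{B}
Let $\theta<\lambda$ be uncountable regular cardinals such that $\lambda^{<\lambda}=\lambda$ and $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. Then some cofinality preserving poset forces
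\[\gfrak\leq\add(\Nl)=\non(\Mg)=\theta<\add(\Ro)=\add(\Me)=\add(\SN)=\cfrak=\lambda.\]
\end{introthm}

Under GCH, the hypothesis on $\lambda$ only excludes successors of cardinals of countable cofinality, so the gap can be arbitrarily large. The separation does not depend on $\bfrak$ being small. By preserving a $\theta$-Rothberger sequence instead of a Luzin set, we obtain:

\begin{introthm}[Theorem~\ref{thm:centered}]\label{C}
Under the same hypotheses, some cofinality preserving poset forces
\[\add(\Nl)=\cov(\Nl)=\theta<\pfrak=\add(\Ro)=\add(\SN)=\cfrak=\lambda.\]
\end{introthm}

The proofs use a recursion resembling the one by which dominating systems are built in~\cite[Sec.~4 and~6]{CM}. That recursion runs through a chain of small models and uses Cohen genericity over each model to leave room for the next step. Ours chooses one cover of each given set, sparse over all previous choices. The resulting poset preserves the maximal antichains of its earlier stages, and this keeps the witness of $\add(\Nl)=\theta$ alive. Theorem~\ref{C} also uses the preservation lemma for Rothberger sequences from~\cite[Sec.~5]{CM}.

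The closest earlier constructions that we know are those of Mildenberger, Shelah and Tsaban~\cite{MST} and of Mildenberger and Shelah~\cite{MS}. They make the cofinality of every ultrapower of $\omega$ larger than $\max\{\bfrak,\gfrak\}$ and than $\bfrak^+$, respectively, by bounding carefully chosen functions on carefully chosen sets. Preserving maximal antichains along a chain of models is the method of~\cite{BS,BF}. Choosing an iteration by a preparatory forcing is a technique of Shelah, used for example in~\cite{GKSW}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:sparse} introduces $\Sel(\lambda)$ and proves Theorem~\ref{A} in ZFC. Section~\ref{sec:unb} contains the preservation facts that we need. In Section~\ref{sec:tower} we study the localization posets and prove the Main Lemma. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:iter}, and Section~\ref{sec:open} lists some questions.

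\section{Sparse covers and slaloms}\label{sec:sparse}

In this section, a \emph{partial function} goes from a subset of $\omega$ into $\omega$ and is identified with its graph. We start with the notions on which the paper is based.

\begin{definition}
\
\begin{enumerate}[label=(\arabic*)]
\item Let $F\in\omega^\omega$. A partial function $x$ is \emph{$F$-sparse} if
\[\exists^\infty m\colon\ x\cap(F(m)\times\omega)\subseteq m\times m.\]
It is \emph{sparse over} a family $\Phi\subseteq\omega^\omega$ if it is $F$-sparse for all $F\in\Phi$, and sparse over a model $M$ if it is sparse over $\omega^\omega\cap M$.
\item A set $C$ of partial functions is \emph{$\lambda$-thick} if, for every $\Phi\subseteq\omega^\omega$ of size ${<}\lambda$, some member of $C$ is sparse over $\Phi$.
\item A \emph{slalom} is a function $S\colon\omega\to[\omega]^{<\aleph_0}$ with $\lim_n|S(n)|/n=0$. Unions of slaloms are taken pointwise, and $S\subseteq^*T$ means $\forall^\infty n\colon S(n)\subseteq T(n)$. We regard a partial function $x$ as the slalom with value $\{x(n)\}$ at $n\in\dom x$ and $\emptyset$ elsewhere.
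\end{enumerate}
\end{definition}

An $F$-sparse function remains so when we shrink its domain, lower its values, or lower $F$.

\begin{definition}\label{def:SL}
For an uncountable cardinal $\lambda$, the principle $\Sel(\lambda)$ is the following statement: if $\mu<\lambda$ and $C_\alpha$ is $\lambda$-thick for each $\alpha<\mu$, then there is a slalom $S$ such that
\[\forall\alpha<\mu\ \exists x\in C_\alpha\colon x\subseteq^*S.\]
\end{definition}

Two standard facts will be used without mention. First, any family of fewer than $\cov(\Mg)$ dense subsets of a countable poset is met by a filter. Second, in the definitions of $\Ro$, $\Me$ and $\SN$ we may require that each point is covered at infinitely many indices. To see this, split the set of indices into infinitely many infinite pieces.

\begin{lemma}\label{lem:menger}
Let $X$ be Menger and, for each $n$, let $\{U^n_k:k<\omega\}$ be an open cover of $X$. Then the set of partial functions $x$ such that
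\begin{equation}\label{eq:menger}
\forall z\in X\ \exists^\infty n\in\dom x\colon\ z\in\bigcup_{k\leq x(n)}U^n_k
\end{equation}
is $\cov(\Mg)$-thick.
\end{lemma}
\begin{proof}
Let $\Phi\subseteq\omega^\omega$ have size ${<}\cov(\Mg)$. We may assume that its members are non-decreasing. Put $O^n_k:=\bigcap_{i\leq n}\bigcup_{l\leq k}U^i_l$, and for $z\in X$ define
\[\varphi_z(n):=\min\{k\geq n: z\in O^n_k\}.\]
Each $\varphi_z$ is non-decreasing. Since $X$ is Menger and $|\Phi|<\dfrak$, there is a strictly increasing $g\in\omega^\omega$ with $g(0)>0$ such that every $\varphi\in\Phi\cup\{\varphi_z:z\in X\}$ satisfies $\exists^\infty n\colon\varphi(n)\leq g(n)$.

Let $k_0:=0$ and $k_{i+1}:=g(k_i)$. For $\varphi$ as above, the set
\[N(\varphi):=\{i<\omega:\varphi(k_i)<k_{i+2}\}\]
is infinite. Indeed, if $k_i\leq n<k_{i+1}$ and $\varphi(n)\leq g(n)$, then $\varphi(k_i)\leq g(n)<k_{i+2}$.

For each $i$, the set $\{z:i\in N(\varphi_z)\}=O^{k_i}_{k_{i+2}-1}$ is open. Hence, for each $j$, the sets $\{z:|N(\varphi_z)\cap l|\geq4j\}$ with $l<\omega$ form an increasing open cover of $X$. A second use of the Menger property gives $e\in\omega^\omega$ such that
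\begin{equation}\label{eq:many}
\forall z\in X\ \exists^\infty j\colon\ |N(\varphi_z)\cap e(j)|\geq4j.
\end{equation}

Consider the countable poset of finite increasing sequences $\la b_0,\dots,b_{n-1}\ra$ of natural numbers with $b_j>e(j)$ for all $j<n$. Since $|\Phi|<\cov(\Mg)$, we get an infinite set $B=\{b_0<b_1<\cdots\}$ such that $b_j>e(j)$ for all $j$ and $B\cap N(F)$ is infinite for all $F\in\Phi$. Define
\[A:=\{i<\omega:\forall b\in B\colon|i-b|\geq2\},\qquad x:=\{(k_i,k_{i+2}-1):i\in A\}.\]

At most $3j$ numbers below $e(j)$ are outside $A$. So, by~\eqref{eq:many}, $N(\varphi_z)\cap A$ is infinite for every $z\in X$. For $i$ in this set we have $\varphi_z(k_i)\leq x(k_i)$, which proves~\eqref{eq:menger}.

Finally, let $F\in\Phi$, $b\in B\cap N(F)$ and $m:=k_b$. If $i\in A$ and $k_i<F(m)$, then $k_i<k_{b+2}$, so $i\leq b+1$. Since $i\in A$, it follows that $i\leq b-2$, and thus $(k_i,k_{i+2}-1)\in m\times m$. Therefore $x$ is $F$-sparse.
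\end{proof}

The passage from finite sets to single sets in the next proof is taken from Pawlikowski's analysis of the Rothberger game~\cite{Paw94}.

\begin{lemma}\label{lem:roth}
Let $X$ be Rothberger and, for each $n$, let $\{U^n_k:k<\omega\}$ be an open cover of $X$. Then the set of partial functions $y$ such that
\begin{equation}\label{eq:roth}
\forall z\in X\ \exists^\infty n\in\dom y\colon\ z\in U^n_{y(n)}
\end{equation}
is $\cov(\Mg)$-thick.
\end{lemma}
\begin{proof}
Let $|\Phi|<\cov(\Mg)$; we may assume $X\neq\emptyset$. Since $X$ is Menger, there is an $x$, sparse over $\Phi$, that satisfies~\eqref{eq:menger}. Let $E_j$ be the set of functions $u$ whose domain is a subset of $\dom x$ of size $j+1$ and such that $u(n)\leq x(n)$ for all $n\in\dom u$. Put $W_u:=\bigcap_{n\in\dom u}U^n_{u(n)}$.

By~\eqref{eq:menger}, $\{W_u:u\in E_j\}$ is an open cover of $X$ for each $j$. Choose $u_j\in E_j$ so that every point of $X$ lies in infinitely many $W_{u_j}$. By recursion, choose pairwise different $n_j\in\dom u_j$. Then $y:=\{(n_j,u_j(n_j)):j<\omega\}$ satisfies~\eqref{eq:roth}. It is obtained from $x$ by shrinking the domain and lowering values, so it is sparse over $\Phi$.
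\end{proof}

\begin{lemma}\label{lem:smz}
Let $X\in\SN$ and $f\in\omega^\omega$. For each $n$, let $\la U^n_k:k<\omega\ra$ list the sets $[s]$ with $s\in2^{f(n)}$, with repetitions. Then the set of partial functions satisfying~\eqref{eq:roth} is $\cov(\Mg)$-thick.
\end{lemma}
\begin{proof}
Fix $b\in\omega^\omega$ such that every member of the $n$-th list appears with an index ${\leq}b(n)$, and let $|\Phi|<\cov(\Mg)$. For $F\in\Phi$ and $j<\omega$, consider the set of $u\in2^{<\omega}$ for which there is some $m\geq j$ such that $|u|\geq F(m)$ and $n,b(n)<m$ whenever $u(n)=1$. This set is dense, since we can choose $m$ large and then extend by zeros. Hence there is an infinite $A\subseteq\omega$ such that $b\rest A$ is sparse over $\Phi$. Since $X\in\SN$, some $y$ with domain $A$ and $y\leq b\rest A$ satisfies~\eqref{eq:roth}. This $y$ is sparse over $\Phi$.
\end{proof}

We can now prove Theorem~\ref{A}. The grouping of covers in the proof is Carlson's~\cite{Carlson}.

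\begin{theorem}\label{thm:add}
Assume $\lambda\leq\cov(\Mg)$ and $\Sel(\lambda)$. Let $Z=\bigcup_{\alpha<\mu}X_\alpha$ with $\mu<\lambda$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $Z$ is a Lindel\"of space and every $X_\alpha$ is Rothberger, then $Z$ is Rothberger.
\item If $Z$ is a Lindel\"of space and every $X_\alpha$ is Menger, then $Z$ is Menger.
\item If every $X_\alpha$ is in $\SN$, then $Z\in\SN$.
\end{enumerate}
In particular, $\add(\Ro)$, $\add(\Me)$ and $\add(\SN)$ are at least $\lambda$.
\end{theorem}
\begin{proof}
Partition $\omega$ into intervals $I_n$ with $|I_n|=n+1$.

(a): Let $\mathcal U_i$ $(i<\omega)$ be open covers of $Z$. For each $n$, choose a countable open cover $\{U^n_k:k<\omega\}$ of $Z$ that refines $\mathcal U_i$ for all $i\in I_n$. Let $C_\alpha$ be the set of partial functions satisfying~\eqref{eq:roth} for $X_\alpha$. It is $\lambda$-thick by Lemma~\ref{lem:roth}.

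Let $S$ be a slalom given by $\Sel(\lambda)$. After a finite change, $|S(n)|\leq n$ for all $n$. Since each point of $X_\alpha$ is covered infinitely often in~\eqref{eq:roth},
\[Z=\bigcup_{n<\omega}\bigcup_{k\in S(n)}U^n_k.\]
Assign pairwise different indices $i(n,k)\in I_n$ to the numbers $k\in S(n)$, and choose a member of $\mathcal U_{i(n,k)}$ that contains $U^n_k$. Choose arbitrarily from the remaining covers. The chosen sets cover $Z$.

(b): Given open covers $\mathcal U_n$ of $Z$, choose countable subcovers $\{U^n_k:k<\omega\}$. Apply $\Sel(\lambda)$ to the thick sets that Lemma~\ref{lem:menger} provides for the $X_\alpha$. If $S$ is the resulting slalom, then the finite families $\{U^n_k:k\leq\max(S(n)\cup\{0\})\}$ together cover $Z$.

(c): Given $f\in\omega^\omega$, argue as in~(a) with $\mathcal U_i:=\{[s]:s\in2^{f(i)}\}$, using Lemma~\ref{lem:smz} for the function $n\mapsto\max f[I_n]$.
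\end{proof}

\begin{remark}
The covers in these proofs are countable and are built from the given ones by finite unions and intersections. So (a) and~(b) also hold for the versions of the Rothberger and Menger properties with countable Borel covers.
\end{remark}

\section{Strongly unbounded families and Rothberger sequences}\label{sec:unb}

This section describes the objects that our iterations will preserve. The material is essentially known (see~\cite{JS90,Brendle} and~\cite[Sec.~5]{CM}), and we include the short proofs. Fix an uncountable regular cardinal $\theta$.

\begin{definition}
An \emph{$F_\sigma$ relational system} is a triple $\Rel=\la X,Y,\sqsubset\ra$ where $X$ and $Y$ are Polish spaces and ${\sqsubset}=\bigcup_{m<\omega}{\sqsubset_m}$, with each $\sqsubset_m$ closed in $X\times Y$. These objects are reinterpreted in generic extensions through their codes.

A set $L\subseteq X$ of size $\theta$ is \emph{strongly $\Rel$-unbounded} if
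\[L_y:=\{c\in L:c\sqsubset y\}\]
has size ${<}\theta$ for every $y\in Y$. A ccc poset \emph{preserves $L$} if it forces that $L$ is still strongly $\Rel$-unbounded.
\end{definition}

The set $L_y$ is the same in all models containing $L$ and $y$. In particular, a complete subposet of a ccc poset preserving $L$ also preserves $L$.

\begin{example}\label{ex:systems}
\
\begin{enumerate}[label=(\arabic*)]
\item In $\Rel_\Mg$, let $X:=2^\omega$, and let $Y$ be the set of nowhere dense subtrees of $2^{<\omega}$, which is $G_\delta$ in $\mathcal P(2^{<\omega})$. Let $c\sqsubset T$ mean that $c$ is a branch of $T$. A set of size $\theta$ is strongly $\Rel_\Mg$-unbounded iff it meets every meager set in fewer than $\theta$ points. For $\theta=\aleph_1$, it is a Luzin set.
\item In $\Rel_\Nl$, let $X:=\prod_n2^n$ and $Y:=2^\omega$. Let $\sigma\sqsubset_my$ mean $y\notin\bigcup_{n\geq m}[\sigma(n)]$, so that $\sigma\sqsubset y$ iff $y\notin[\sigma]_\infty$. A set $L$ of size $\theta$ is strongly $\Rel_\Nl$-unbounded iff the families $\{\bigcup_{n\geq m}[\sigma(n)]:m<\omega\}$, for $\sigma\in L$, form a $\theta$-Rothberger sequence in the sense of~\cite{CM}.
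\end{enumerate}
In both cases, $\{c\in X:c\sqsubset y\}$ is meager for every $y\in Y$. Therefore, after adding $\theta$ Cohen reals in $X$, these reals form a strongly unbounded set.
\end{example}

\begin{fact}\label{fct:bounds}
\
\begin{enumerate}[label=\rm(\alph*)]
\item If there is a strongly $\Rel_\Mg$-unbounded set, then $\non(\Mg)\leq\theta$ and $\gfrak\leq\theta$.
\item If there is a strongly $\Rel_\Nl$-unbounded set, then $\cov(\Nl)\leq\theta$.
\end{enumerate}
\end{fact}
\begin{proof}
(a): Let $L=\{c_i:i<\theta\}$ be such a set, with the $c_i$ regarded as subsets of $\omega$. Clearly $L$ is not meager. For $j<\theta$, let $\mathcal G_j$ be the family of infinite sets that are almost contained in some $c_i$ with $i\geq j$. Given an interval partition, comeager many sets contain infinitely many of its intervals, and so does some $c_i$ with $i\geq j$. Thus $\mathcal G_j$ is groupwise dense. If $a\in\bigcap_j\mathcal G_j$, then the meager set $\{c:a\subseteq^*c\}$ contains $\theta$ members of $L$, which is impossible. Hence $\gfrak\leq\theta$.

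(b): The null sets $[\sigma]_\infty$ with $\sigma\in L$ cover $2^\omega$.
\end{proof}

\begin{lemma}\label{lem:pres}
Let $\Rel$ be an $F_\sigma$ relational system and let $L$ be strongly $\Rel$-unbounded.
\begin{enumerate}[label=\rm(\alph*)]
\item Any ccc poset with a dense subset of size ${<}\theta$ preserves $L$.
\item Let $\la\PP_\xi,\dot\QQ_\xi:\xi<\pi\ra$ be a FS iteration of ccc posets with $\pi$ limit. If $\PP_\xi$ preserves $L$ for all $\xi<\pi$, then so does $\PP_\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\dot y$ be a name for a member of $Y$ in some poset, and let $q$ be a condition. We first find $y_q\in Y$ such that, for all $c\in X$ and $m<\omega$,
\begin{equation}\label{eq:interp}
q\Vdash c\sqsubset_m\dot y\quad\text{implies}\quad c\sqsubset_my_q.
\end{equation}
Fix a complete metric $d$ on $Y$. Choose conditions $q\geq q_0\geq q_1\geq\cdots$ and points $y_n\in Y$ with $q_n\Vdash d(\dot y,y_n)<2^{-n}$, and let $y_q:=\lim_ny_n$. If $c\sqsubset_my_q$ fails, then it fails on a neighborhood of $y_q$, because $\sqsubset_m$ is closed. Some $q_n$ forces $\dot y$ into this neighborhood, so $q$ does not force $c\sqsubset_m\dot y$.

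(a): If $D$ is dense, then by~\eqref{eq:interp} it is forced that $L_{\dot y}\subseteq\bigcup_{q\in D}L_{y_q}$. This union has size ${<}\theta$ when $|D|<\theta$.

(b): If $\cf(\pi)>\omega$, every real of the final extension appears at an earlier stage. Otherwise, let $\la\pi_n:n<\omega\ra$ be cofinal in $\pi$, let $G$ be $\PP_\pi$-generic and let $y=\dot y[G]\in Y$. In $V[G\cap\PP_{\pi_n}]$, apply~\eqref{eq:interp} to the trivial condition of the quotient forcing to get a point $y^n$. If $c\in L$ and $c\sqsubset_my$, this is forced by a condition in some $G\cap\PP_{\pi_n}$, so $c\sqsubset_my^n$. Hence $L_y\subseteq\bigcup_nL_{y^n}$, which has size ${<}\theta$.
\end{proof}

The next lemma is a special case of the preservation of $\theta$-Rothberger sequences by posets of precaliber $\theta$.

\begin{lemma}[Pawlikowski~\cite{Paw90}, Cardona and Mej\'ia~{\cite[Sec.~5]{CM}}]\label{lem:centered}
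Any $\sigma$-centered poset preserves every strongly $\Rel_\Nl$-unbounded set $L$.
\end{lemma}
\begin{proof}
Suppose that some condition forces $|L_{\dot y}|=\theta$. Then there are $L'\subseteq L$ of size $\theta$ and, for $\sigma\in L'$, a condition $p_\sigma$ and a number $m_\sigma$ such that $p_\sigma$ forces $\dot y$ into the closed set
\[K_\sigma:=2^\omega\smallsetminus\bigcup_{n\geq m_\sigma}[\sigma(n)].\]
After shrinking $L'$, the $p_\sigma$ form a centered set. Any finite intersection of the $K_\sigma$ is then non-empty in some extension, and hence in the ground model. By compactness, there is some $y\in\bigcap_{\sigma\in L'}K_\sigma$ in the ground model. Then $L'\subseteq L_y$, a contradiction.
\end{proof}

\section{Localizing along a tower}\label{sec:tower}

We now define the posets that add the slaloms required by $\Sel(\lambda)$. They are restrictions of a localization forcing to a given family of slaloms.

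Call a set $J$ of slaloms a \emph{base} if it is closed under finite unions and contains the empty slalom. For a slalom $T$, let $J+T:=J\cup\{S\cup T:S\in J\}$, which is again a base.

\begin{definition}
Let $J$ be a base. The conditions of $\QQ(J)$ are the triples $(s,S,k)$ where $s$ is a finite sequence of finite subsets of $\omega$, $S\in J$, $1\leq k<\omega$, and
\[k\,|S(n)|\leq n\quad\text{for all }n\geq|s|.\]
We let $(t,T,l)\leq(s,S,k)$ iff $s\subseteq t$, $k\leq l$ and
\begin{enumerate}[label=(Q\arabic*)]
\item $S(n)\subseteq t(n)$ and $k\,|t(n)|\leq n$ whenever $|s|\leq n<|t|$, and
\item $S(n)\subseteq T(n)$ whenever $n\geq|t|$.
\end{enumerate}
\end{definition}

This is a preorder, and it is the same in all transitive models containing $J$.

\begin{fact}\label{fct:Q}
Let $J$ be a base.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{Qext} Let $(s,S,k)\in\QQ(J)$, $l\geq k$, and let $T\in J$ satisfy $S\subseteq^*T$. For all large enough $m$, the triple $(s\cat S\rest[|s|,m),T,l)$ is a condition below $(s,S,k)$.
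\item\label{Qccc} $\QQ(J)$ is ccc.
\item\label{Qdense} If $J'\subseteq J$ and $\forall S\in J\ \exists T\in J'\colon S\subseteq^*T$, then the conditions with second coordinate in $J'$ are dense.
\item\label{Qgen} If $K$ is $\QQ(J)$-generic, then the union $h$ of the first coordinates of its members is a slalom, and $S\subseteq^*h$ for all $S\in J$. Moreover, if $(s,S,k)\in K$ and $n\geq|s|$, then $S(n)\subseteq h(n)$ and $k\,|h(n)|\leq n$.
\item\label{Qinc} If $J\subseteq J^*$ are bases, then two conditions of $\QQ(J)$ are compatible in $\QQ(J)$ iff they are compatible in $\QQ(J^*)$.
\end{enumerate}
\end{fact}
\begin{proof}
Item~\ref{Qext} holds because $|T(n)|/n\to0$. It implies~\ref{Qdense} and, by density, \ref{Qgen}.

For~\ref{Qccc}, lengthening $s$ as in~\ref{Qext} shows that the conditions with $2k\,|S(n)|\leq n$ for all $n\geq|s|$ are dense. Two such conditions $(s,S,k)$ and $(s,S',k)$ have the common extension $(s,S\cup S',k)$, and there are only countably many pairs $(s,k)$.

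For~\ref{Qinc}, if $(t,T,l)$ extends $(s_0,S_0,k_0)$ and $(s_1,S_1,k_1)$, then so does $(t,S_0\cup S_1,l)$.
\end{proof}

The next two lemmas describe two ways of enlarging a base without destroying the predense sets of an inner model. In both, $M$ is a transitive model of ZFC, $J\in M$ is a base, and $D\in M$ is predense in $\QQ(J)$. In the proofs we replace $D$ by the set of conditions of $\QQ(J)$ that extend a member of $D$, so we may assume that $D$ is open dense.

\begin{lemma}\label{lem:addsparse}
If $x$ is a partial function that is sparse over $M$, then $D$ is predense in $\QQ(J+x)$.
\end{lemma}
\begin{proof}
It suffices to consider a condition of the form $q=(s,S\cup x,k)$ with $S\in J$. Note that $(s,S,k)\in\QQ(J)$.

Work in $M$. For $m\geq|s|$ and each partial function $y\subseteq m\times m$, viewed as a slalom, let
\[s_{m,y}:=s\cat\la S(n)\cup y(n):|s|\leq n<m\ra.\]
Choose $d_{m,y}=(t,T,l)\in D$ below the condition $(s_{m,y},S,k)$ such that
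\begin{equation}\label{eq:slack}
l\,(|T(n)|+1)\leq n\quad\text{for all }n\geq|t|.
\end{equation}
This is possible by lengthening $t$, since $D$ is open dense. For each $m$ there are finitely many $y$, so we can let $F(m)$ be the largest length $|t|$ that occurs. Put $F(m):=0$ for $m<|s|$. Then $F\in M$, and $F(m)\geq m$ for $m\geq|s|$.

Since $x$ is $F$-sparse, there is some $m\geq|s|$ with $x\cap(F(m)\times\omega)\subseteq m\times m$. Let $y:=x\cap(m\times\omega)$ and $d_{m,y}=(t,T,l)$. By~\eqref{eq:slack}, $d':=(t,T\cup x,l)$ is a condition of $\QQ(J+x)$, and clearly $d'\leq d_{m,y}$. We check that $d'\leq q$.
\begin{itemize}
\item If $|s|\leq n<m$, then $t(n)=(S\cup x)(n)$, and $k\,|t(n)|\leq n$ because $q$ is a condition.
\item If $m\leq n<|t|$, then $n\notin\dom x$ because $|t|\leq F(m)$. Also $S(n)\subseteq t(n)$ and $k\,|t(n)|\leq n$, because $d_{m,y}\leq(s_{m,y},S,k)$.
\item If $n\geq|t|$, then $S(n)\subseteq T(n)$, so $(S\cup x)(n)\subseteq(T\cup x)(n)$.\qedhere
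\end{itemize}
\end{proof}

\begin{lemma}\label{lem:addgeneric}
If $K$ is $\QQ(J)$-generic over $M$ with generic slalom $h$, then $D$ is predense in $\QQ(J+h)$.
\end{lemma}
\begin{proof}
Let $q=(s,S\cup h,k)$ be a condition with $S\in J$.

Work in $M$. By Fact~\ref{fct:Q}~\ref{Qext}, the conditions $p=(u,U,l)$ with $|u|\geq|s|$, $l\geq k$ and $S(n)\subseteq U(n)$ for all $n$ are dense in $\QQ(J)$. For such $p$, let
\[s_p:=s\cat\la S(n)\cup u(n):|s|\leq n<|u|\ra.\]
Choose $d_p=(t,T,l')\in D$ below the condition $(s_p,U,l)$, and define
\[p':=(u\cat t\rest[|u|,|t|),\,T,\,l').\]
Then $p'\leq p$. So the conditions of the form $p'$ make up a dense set in $M$.

Fix $p$ with $p'\in K$, and keep the notation above. Then $h$ extends $u$ and agrees with $t$ on $[|u|,|t|)$. For $n\geq|t|$ we have $T(n)\subseteq h(n)$ and $l'\,|h(n)|\leq n$. Hence $d':=(t,h,l')$ is a condition of $\QQ(J+h)$ below $d_p$. We check that $d'\leq q$.
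\begin{itemize}
\item If $|s|\leq n<|u|$, then $t(n)=S(n)\cup h(n)$, and $k\,|t(n)|\leq n$ because $q$ is a condition.
\item If $|u|\leq n<|t|$, then $S(n)\subseteq U(n)\subseteq t(n)=h(n)$ and $k\,|t(n)|\leq l\,|t(n)|\leq n$.
\item If $n\geq|t|$, then $S(n)\subseteq U(n)\subseteq T(n)\subseteq h(n)$.\qedhere
\end{itemize}
\end{proof}

We now alternate these two steps along an iteration. For a FS iteration $\la\PP_\xi,\dot\QQ_\xi:\xi<\pi\ra$, we write $V_\xi$ for the $\PP_\xi$-extension.

\begin{mainlemma}\label{lem:main}
Let $L$ be strongly $\Rel$-unbounded for an $F_\sigma$ relational system $\Rel$, and let $\la\PP_\xi,\dot\QQ_\xi:\xi<\pi\ra$ be a FS iteration of ccc posets such that $\PP_\pi$ preserves $L$. Let $\la\delta_\beta:\beta\leq\alpha\ra$ be strictly increasing and continuous, with $\delta_\alpha=\pi$. Assume that $\dot J_\beta$ $(\beta\leq\alpha)$ and $\dot h_\beta,\dot x_\beta$ $(\beta<\alpha)$ are names such that:
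\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} $\dot J_\beta$ is the $\PP_{\delta_\beta}$-name of the base generated by $\{\dot h_\gamma,\dot x_\gamma:\gamma<\beta\}$;
\item\label{T2} for $\beta<\alpha$, $\dot\QQ_{\delta_\beta}$ is $\QQ(\dot J_\beta)$, and $\dot h_\beta$ names its generic slalom;
\item\label{T3} for $\beta<\alpha$, $\dot x_\beta$ is a $\PP_{\delta_{\beta+1}}$-name of a partial function that is sparse over $V_{\delta_\beta+1}$.
\end{enumerate}
Then $\PP_\pi*\QQ(\dot J_\alpha)$ preserves $L$.
\end{mainlemma}
\begin{proof}
Work in $V_\pi$. We first prove the following by induction on $\gamma\leq\alpha$:
\begin{equation}\label{eq:predense}
\text{if $\beta\leq\gamma$ and $D\in V_{\delta_\beta}$ is predense in $\QQ(J_\beta)$, then it is predense in $\QQ(J_\gamma)$.}
\end{equation}
The case $\beta=\gamma$ is trivial. Limit steps are clear, since $\QQ(J_\gamma)$ is then the union of the previous posets. For the successor step, suppose that $D\in V_{\delta_\gamma}$ is predense in $\QQ(J_\gamma)$. By Lemma~\ref{lem:addgeneric}, applied to $M=V_{\delta_\gamma}$, it is predense in $\QQ(J_\gamma+h_\gamma)$. By Lemma~\ref{lem:addsparse}, applied to $M=V_{\delta_\gamma+1}$, it is predense in $\QQ((J_\gamma+h_\gamma)+x_\gamma)=\QQ(J_{\gamma+1})$.

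We now show that $\QQ(J_\alpha)$ preserves $L$ over $V_\pi$. There are two cases.

\emph{Case 1: $\alpha$ is zero, a successor, or a limit of countable cofinality.} If $\alpha=0$, then $\QQ(J_\alpha)$ is countable. If $\alpha=\beta+1$, then every $S\in J_\alpha$ satisfies $S\subseteq^*h_\beta\cup x_\beta$. If $\la\beta_n:n<\omega\ra$ is cofinal in the limit $\alpha$, then every $S\in J_\alpha$ satisfies $S\subseteq^*h_{\beta_n}$ for some $n$. So, by Fact~\ref{fct:Q}~\ref{Qdense}, $\QQ(J_\alpha)$ has a countable dense subset, and Lemma~\ref{lem:pres}~(a) applies.

\emph{Case 2: $\cf(\alpha)>\omega$.} Let $K$ be $\QQ(J_\alpha)$-generic over $V_\pi$, and let $y\in Y\cap V_\pi[K]$. Choose a nice $\QQ(J_\alpha)$-name $\dot a\in V_\pi$ for a subset of $\omega$ that codes $y$. By the ccc, $\dot a$ involves countably many conditions, so it is itself coded by a real of $V_\pi$. Since $\cf(\pi)=\cf(\alpha)>\omega$, there is some $\beta<\alpha$ such that $\dot a\in V_{\delta_\beta}$ and all conditions occurring in $\dot a$ belong to $\QQ(J_\beta)$.

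By~\eqref{eq:predense} and Fact~\ref{fct:Q}~\ref{Qinc}, $K':=K\cap\QQ(J_\beta)$ is $\QQ(J_\beta)$-generic over $V_{\delta_\beta}$. Also $y\in V_{\delta_\beta}[K']$, because $\dot a[K]=\dot a[K']$. By~\ref{T2}, the model $V_{\delta_\beta}[K']$ is a $\PP_{\delta_\beta+1}$-generic extension of $V$. This poset preserves $L$, since it is a complete subposet of $\PP_\pi$. Therefore $|L_y|<\theta$.
\end{proof}

The lemma places no restriction on the other iterands, except that the iteration must preserve $L$. This freedom is used in the next section, where those iterands are dictated by the names of the thick sets.

\section{FS iterations and the principle \texorpdfstring{$\Sel(\lambda)$}{SL}}\label{sec:iter}

We now force $\Sel(\lambda)$. A thick set in the final model need not appear at any intermediate stage, so ordinary book-keeping does not suffice. We choose the iteration generically instead.

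Until the end of the proof of Theorem~\ref{thm:force}, assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\theta<\lambda$ are uncountable regular cardinals, $\lambda^{<\lambda}=\lambda$, and $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$;
\item\label{H2} $\Rel$ is an $F_\sigma$ relational system and $L$ is a strongly $\Rel$-unbounded set of size $\theta$.
\end{enumerate}
We present the iterands of our iterations as preorders on ordinals below $\lambda$, and conditions as finite functions with ordinal values. This loses nothing: a ccc poset that forces $|\dot\QQ|<\lambda$ forces $|\dot\QQ|\leq\mu$ for some fixed $\mu<\lambda$.

\begin{definition}
An \emph{approximation} is a FS iteration $r\in H(\lambda)$ of ccc posets, of some length $\pi(r)<\lambda$, whose final poset $\PP^r$ preserves $L$. Let $\Ap$ be the poset of approximations, where $r'\leq r$ iff $r$ is an initial segment of $r'$.
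\end{definition}

By Lemma~\ref{lem:pres}~(b), the union of a decreasing sequence of fewer than $\lambda$ approximations is an approximation. So $\Ap$ is ${<}\lambda$-closed. As $|\Ap|\leq\lambda$, it preserves all cofinalities. By Lemma~\ref{lem:pres}~(a), any approximation can be continued by any ccc poset of size ${<}\theta$, for example by Cohen forcing.

Let $H$ be $\Ap$-generic. Its union is a FS iteration $\la\PP_\xi,\dot\QQ_\xi:\xi<\lambda\ra$. Let $\PP$ be the direct limit, and let $\dot\PP$ be an $\Ap$-name for it. Since $\Ap$ adds no sequences of ordinals of length ${<}\lambda$, we have the following in $V[H]$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For $r\in H$, every subset of $\PP^r$ is in $V$. So $\PP^r$ is still ccc, and it has the same generic filters and the same nice names for reals over $V$ as over $V[H]$.
\item\label{A2} $\PP$ is ccc of size $\lambda$. Every sequence of fewer than $\lambda$ nice $\PP$-names for reals belongs to $V$, and consists of $\PP^r$-names for some $r\in H$.
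\end{enumerate}
Moreover, by~\ref{H1}, each $\PP^r$ has fewer than $\lambda$ nice names for reals.

\begin{theorem}\label{thm:force}
The poset $\Ap*\dot\PP$ preserves cofinalities and forces:
\begin{enumerate}[label=\rm(\alph*)]
\item $L$ is strongly $\Rel$-unbounded;
\item $\theta\leq\add(\Nl)$ and $\cov(\Mg)=\cfrak=\lambda$;
\item $\Sel(\lambda)$;
\item $\pfrak=\lambda$, in the case $\Rel=\Rel_\Nl$.
\end{enumerate}
\end{theorem}
\begin{proof}
Cofinalities are preserved by $\Ap$ and by the ccc poset $\PP$.

(a): By~\ref{A2}, each $y\in Y$ belongs to a $\PP^r$-extension of $V$ for some $r\in H$, and $\PP^r$ preserves $L$.

(b): Counting names gives $\cfrak\leq\lambda$. By density, Cohen forcing is an iterand at cofinally many stages, so $\cov(\Mg)\geq\lambda$ by~\ref{A2}.

Take fewer than $\theta$ members of $\omega^\omega$ in the final model. They have $\PP^r$-names for some $r\in H$. Let $\dot J$ name the base that they generate. Since $\QQ(\dot J)$ is forced to have size ${<}\theta$, every $r'\leq r$ can be continued by it. By density, this poset is one of the iterands. So there is a slalom $h$, with $|h(n)|\leq n$ for almost all $n$, such that each of the given functions $f$ satisfies $\forall^\infty n\colon f(n)\in h(n)$. Bartoszy\'nski's theorem says that $\add(\Nl)$ is the least size of a subset of $\omega^\omega$ that cannot be localized in this way (see~\cite[Sec.~2.3]{BJ}). Hence $\theta\leq\add(\Nl)$.

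(c): Let $\mu<\lambda$. Suppose that $r\in\Ap$ forces that $\la\dot C_\alpha:\alpha<\mu\ra$ is a sequence of $\dot\PP$-names, each of which the trivial condition of $\dot\PP$ forces to be $\lambda$-thick. Every sequence of $\lambda$-thick sets in the final model has such names, by mixing with the set of all partial functions, which is $\lambda$-thick. It suffices to find $r^*\leq r$ forcing that $\dot\PP$ adds a slalom as in Definition~\ref{def:SL}.

Working in $V$, we construct by recursion approximations $r_\alpha$ and $r^+_\alpha$ $(\alpha\leq\mu)$, together with names $\dot J_\alpha,\dot h_\alpha$ $(\alpha\leq\mu)$ and $\dot x_\alpha$ $(\alpha<\mu)$. Writing $\delta_\alpha:=\pi(r_\alpha)$, we require:
\begin{enumerate}[label=(\roman*)]
\item $r_0=r$, and $r_\alpha=\bigcup_{\beta<\alpha}r_\beta$ for limit $\alpha$;
\item $\dot J_\alpha$ names the base generated by $\{\dot h_\beta,\dot x_\beta:\beta<\alpha\}$;
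\item $r_\alpha^+$ is $r_\alpha$ followed by $\QQ(\dot J_\alpha)$, and $\dot h_\alpha$ names the generic slalom of this last step;
\item $r_{\alpha+1}\leq r^+_\alpha$, and $\dot x_\alpha$ is a $\PP^{r_{\alpha+1}}$-name of a partial function that is sparse over $V_{\delta_\alpha+1}$;
\item $r_{\alpha+1}$ forces that $\Vdash_{\dot\PP}\dot x_\alpha\in\dot C_\alpha$.
\end{enumerate}
At limit steps, $r_\alpha$ is an approximation because $\alpha\leq\mu<\lambda$. Once $r_\alpha$ is defined, the previous steps show that it satisfies the hypotheses of Main Lemma~\ref{lem:main}. Also, $\QQ(\dot J_\alpha)$ is forced to be ccc and of size ${<}\lambda$. Therefore $r_\alpha^+$ is an approximation.

It remains to find $r_{\alpha+1}$ and $\dot x_\alpha$. Let $H$ be any $\Ap$-generic filter containing $r^+_\alpha$. In $V[H]$, the poset $\PP$ forces that $V_{\delta_\alpha+1}$ has fewer than $\lambda$ reals. By thickness and the maximum principle, there is a nice $\PP$-name $\dot x$ for a member of $\dot C_\alpha$ that is sparse over $V_{\delta_\alpha+1}$. By~\ref{A2}, $\dot x$ is in $V$ and is a $\PP^{r'}$-name for some $r'\in H$. Choose $r_{\alpha+1}\in H$, below $r'$ and $r^+_\alpha$, that forces these properties of $\dot x$, and let $\dot x_\alpha:=\dot x$. Then (v) holds. Being $F$-sparse is a Borel property, so (iv) holds in $V$ by~\ref{A1}.

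Finally, let $r^*:=r^+_\mu$. By Fact~\ref{fct:Q}~\ref{Qgen} and~(v), $r^*$ forces that $\dot\PP$ forces
\[\dot x_\alpha\in\dot C_\alpha\quad\text{and}\quad\dot x_\alpha\subseteq^*\dot h_\mu\qquad\text{for all }\alpha<\mu.\]

(d): Take a family of fewer than $\lambda$ subsets of $\omega$ in the final model, all of whose finite intersections are infinite. It has a $\PP^r$-name for some $r\in H$. Let $\dot\QQ$ name the usual $\sigma$-centered poset of size ${<}\lambda$ that adds a pseudo-intersection of this family, or the trivial poset if some finite intersection is finite. By Lemma~\ref{lem:centered}, every $r'\leq r$ can be continued by $\dot\QQ$. By density, the family has a pseudo-intersection. Hence $\pfrak\geq\lambda=\cfrak$.
\end{proof}

Theorems~\ref{B} and~\ref{C} follow by choosing the relational system.

\begin{theorem}\label{thm:luzin}
Assume~\ref{H1}. Then some cofinality preserving poset forces $\Sel(\lambda)$, $\gfrak\leq\theta$, and
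\[\add(\Nl)=\non(\Mg)=\theta<\add(\Ro)=\add(\Me)=\add(\SN)=\cov(\Mg)=\cfrak=\lambda.\]
In particular, it forces $\add(\Nl)<\add(\Ro)$ and $\max\{\bfrak,\gfrak\}<\add(\Me)$.
\end{theorem}
\begin{proof}
First add $\theta$ Cohen reals. Counting names shows that~\ref{H1} still holds, and by Example~\ref{ex:systems} we get~\ref{H2} for $\Rel_\Mg$. Then force with $\Ap*\dot\PP$.

By Theorem~\ref{thm:force} and Fact~\ref{fct:bounds}, we have $\gfrak\leq\theta$ and
\[\theta\leq\add(\Nl)\leq\bfrak\leq\non(\Mg)\leq\theta.\]
We also have $\cov(\Mg)=\cfrak=\lambda$ and $\Sel(\lambda)$, so the three additivities are at least $\lambda$ by Theorem~\ref{thm:add}. They are at most $\cfrak$, because each of the three families contains the singletons and omits some subset of $2^\omega$.
\end{proof}

\begin{theorem}\label{thm:centered}
Assume~\ref{H1}. Then some cofinality preserving poset forces $\Sel(\lambda)$ and
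\[\add(\Nl)=\cov(\Nl)=\theta<\pfrak=\add(\Ro)=\add(\Me)=\add(\SN)=\cfrak=\lambda.\]
\end{theorem}
\begin{proof}
Argue as before with $\Rel_\Nl$ in place of $\Rel_\Mg$, using Fact~\ref{fct:bounds}~(b) and Theorem~\ref{thm:force}~(d).
\end{proof}

The other characteristics of $\SN$ can be located with a theorem of Cardona and Mej\'ia. We use the following special case of~\cite[Thm.~D and Sec.~4]{CM}: if $\cov(\Mg)=\cfrak=\lambda$ is regular, then $\cof(\SN)$ is at least the dominating number $\dfrak_\lambda$ of $\lambda^\lambda$.

\begin{corollary}
In the models of Theorems~\ref{thm:luzin} and~\ref{thm:centered},
\[\add(\SN)=\cov(\SN)=\non(\SN)=\cfrak=\lambda<\dfrak_\lambda\leq\cof(\SN).\]
\end{corollary}
\begin{proof}
Both $\cov(\SN)$ and $\non(\SN)$ lie between $\add(\SN)$ and $\cfrak$. The rest is the cited theorem, together with $\lambda<\dfrak_\lambda$.
\end{proof}

\section{Open questions}\label{sec:open}

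In our models the three additivities are equal. The model of~\cite{GJS} has $\add(\Ro)<\add(\SN)$, and $\add(\Ro)<\add(\Me)$ holds whenever $\cov(\Mg)<\bfrak$. We do not know about the opposite inequalities.

\begin{question}
Is either of $\add(\Me)<\add(\Ro)$ and $\add(\SN)<\add(\Ro)$ consistent?
\end{question}

The proof of Theorem~\ref{thm:force} needs covers that are sparse over whole intermediate extensions. For this reason it gives $\add(\Ro)=\cov(\Mg)=\cfrak$.

\begin{question}
Is $\add(\Nl)<\add(\Ro)<\cov(\Mg)$ consistent? Is $\add(\Nl)<\add(\Ro)$ consistent with $\cov(\Mg)<\dfrak$?
\end{question}

Finally, Theorem~\ref{thm:add} gives only a sufficient condition for a large additivity.

\begin{question}
Assume $\cov(\Mg)=\cfrak$. Does $\add(\Ro)=\cfrak$ imply $\Sel(\cfrak)$?
\end{question}

\end{document}
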